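\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm-main}{Theorem \ref{main-thm}}
\newtheorem*{cor-main}{Corollary \ref{cor-xiao}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On deformations of curves supported on movable divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez-Alonso proved that a fibred surface supported on a relatively rigid divisor has a second fibration which accounts for all of its relative irregularity. We extend this theorem to arbitrary supporting divisors. If the divisor has degree $d$ on a fibre and its moving part has degree $m$, the second fibration accounts for all but $O(m\log d)$ of the relative irregularity, and after a base change the same holds for the flat unitary rank. The error is $O(m)$ when these invariants are at least a fixed fraction of the genus. Examples show that a loss linear in $m$ is unavoidable.
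\end{abstract}

\section{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface, with general fibre $F$ of genus $g\geq2$. Following \cite{CP,GA}, $f$ is {\em supported on} an effective divisor $D$ if the Kodaira-Spencer class of $F$ lies in the kernel of $H^1(F,T_F)\to H^1(F,T_F(D_{|F}))$. A small supporting divisor constrains the part of the Hodge structure of the fibres that does not vary. This part is measured by the relative irregularity $q_f=q(S)-g(B)$, and by the rank $u_f\geq q_f$ of the largest subbundle of the Hodge bundle that is flat for the Gauss-Manin connection over the regular values of $f$. If $f$ is semistable, $u_f$ is the rank of the unitary summand in Fujita's decomposition \cite{CD,GST}.

Motivated by the modified Xiao conjecture, which predicts $q_f\leq\frac g2+1$ for non-trivial fibrations, Gonz\'alez-Alonso proved the following structure theorem.

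\begin{theorem}[\cite{GA}]\label{thm-rigid}
Let $f$ be stable, with $q_f\geq2$, and supported on a divisor $D$ without vertical components. Assume that $D\cdot E\leq 2g(E)-2-E^2$ for every component $E$ of a fibre, and that $h^0(F,\caO_F(D))=1$ for some smooth fibre $F$. Then $S$ has a second fibration, onto a curve of genus $q_f$.
\end{theorem}

Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} gave a local argument which avoids the conditions on the singular fibres. Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} treated $u_f$ by means of a tubular Castelnuovo-de Franchis theorem (see also \cite{PT}), and Rizzi and Zucconi \cite{RZ1,RZ2} considered fibres of higher dimension. All these structure results require a rigid divisor or the vanishing of Massey products. When the divisor moves, \cite{BGN,GST} obtain instead a numerical inequality, $u_f\leq g-\mathrm{Cliff}(F)$, which says nothing about a second fibration.

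In this article we remove the rigidity hypothesis. Write $d=D\cdot F$, and let $m$ be the degree of the moving part of $|D_{|F}|$ for general $F$. Assume $u_f>0$. Put $\beta=0$ if $m=0$, and otherwise
\begin{equation}\label{eq-beta}
\beta=\min\left\{\frac{m(m+1)}2,\quad 400\,m\log d,\quad 400\,m\left(4+\log\frac g{u_f}\right)\right\},
\end{equation}
where $\log$ is the natural logarithm.

\begin{thm-main}
Let $f:S\to B$ be any fibration of genus $g\geq2$, supported on any effective divisor $D$.
\begin{enumerate}
\item If $q_f\geq\beta+2$, there is a fibration $h:S\to B'$ with $q_f-\beta\leq g(B')\leq q_f$, such that $(f,h):S\to B\times B'$ is generically finite.
\item If $u_f\geq\beta+2$, such a fibration exists after a finite base change, with $u_f-\beta\leq g(B')\leq u_f$.
\end{enumerate}
\end{thm-main}

Theorem \ref{thm-rigid} is contained in the case $m=0$. The first term in (\ref{eq-beta}) depends only on the moving part, and the second one is independent of the genus. The third one is linear in $m$ whenever $u_f/g$ is bounded below. This includes the range $q_f>g/2$ of Xiao's problem, and gives the following.

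\begin{cor-main}
If $f$ is not isotrivial, then $q_f\leq u_f\leq\frac{g+1}2+1900\,m$.
\end{cor-main}

The error term has to be at least $(m-2)/4$ in part 1, even when $q_f=g/2$ (Example \ref{ex-q}). It has to be at least $m-1$ in part 2, even when $|D_{|F}|$ is a pencil (Example \ref{ex-u}). Thus the third bound has the optimal order when $u_f\geq g/2$, and the second one is within a factor $O(\log d)$ of the optimum in general. We have not been able to remove this logarithm (Question \ref{question}), and we have not optimized the constants.

In Section \ref{sect-der} we regard the supporting divisor as a bound for the poles of a rational vector field $\theta$. We filter the flat forms by the number of times they can be differentiated along $\theta$ before a pole appears. The second fibration comes from the forms which never acquire one, so the problem is to bound the codimension of that subspace. Forms lying deep in the filtration are almost invariant under local rotations about the poles of $\theta$. Section \ref{sect-mult} contains the main new ingredient, a multiplicity estimate which shows that a long filtration of this kind forces the products of the forms to span exponentially large spaces. Section \ref{sect-main} contains the proof of the theorem and the examples. The classical results we use are stated in the Appendix.

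\section{Supporting divisors and derivations}\label{sect-der}

\subsection{General setting}

Fix a non-constant $t\in\mC(B)$, and let $k$ be an algebraic closure of $\mC(B)$. The derivation $\partial_t$ extends to $k$, and its field of constants is $\mC$. Let $C$ be the geometric generic fibre of $f$, a curve over $k$, and let $K=k(C)$. We also write $D$ for the divisor induced on $C$. It has degree $d$, and every function in $H^0(C,\caO_C(D))$ has degree at most $m$.

\begin{lemma}\label{lem-theta}
The fibration $f$ is supported on $D$ if and only if $\partial_t$ extends to a derivation $\theta$ of $\mC(S)$ whose extension to $K$ satisfies $\theta(\caO_C)\subseteq\caO_C(D)$.
\end{lemma}
\begin{proof}
Let $C_0$ be the generic fibre, over $\mC(B)$, and consider
$$0\longrightarrow T_{C_0}(D)\longrightarrow T_S(D)_{|C_0}\longrightarrow\caO_{C_0}(D)\,\partial_t\longrightarrow0.$$
The connecting homomorphism sends $\partial_t$ to the image of the Kodaira-Spencer class. Cohomology commutes with base change over a dense open subset of $B$. Hence this image vanishes exactly when $f$ is supported on $D$, and its vanishing means that $\partial_t$ lifts to a section $\theta$ of $T_S(D)_{|C_0}$.
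\end{proof}

We fix such a $\theta$. It acts on $\Omega_{K/k}$ by $\theta(a\,\dd b)=\theta(a)\,\dd b+a\,\dd(\theta b)$, and on differentials of the second kind modulo exact ones this action is the Gauss-Manin connection \cite{Man,KO}.

\begin{definition}
Let $U$ be the largest $k$-subspace of $H^0(C,\omega_C)$ such that $\theta U\subseteq U+\dd K$, and let $W\subseteq U$ be the largest one such that $\theta W\subseteq W$. The {\em defect} of $\theta$ is $\delta=\dim U/W$.
\end{definition}

Thus $\dim U=u_f$. A non-zero regular form is never exact, so every $\omega\in U$ has a unique decomposition
\begin{equation}\label{eq-nabla}
\theta\omega=\nabla\omega+\dd\varphi,\qquad\nabla\omega\in U,\quad\varphi=\lambda(\omega)\in K/k.
\end{equation}
The map $\lambda$ is $k$-linear. The link between $W$ and fibrations is the following version of the Castelnuovo-de Franchis theorem (compare the tubular version in \cite{GST}). We write $E^\theta$ for the constants of a differential field $E$.

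\begin{lemma}\label{lem-cdf}
Let $C_1$ be a smooth projective geometrically connected curve over a field $k_1\supseteq\mC$, with function field $K_1$. Let $\theta$ be a derivation of $K_1$ preserving $k_1$, with $k_1^\theta=\mC$. If $\theta$ kills $n\geq2$ regular forms which are independent over $k_1$, then $K_1^\theta=\mC(Y)$ for a smooth complex projective curve $Y$ of genus at least $n$.
\end{lemma}
\begin{proof}
The ratio $y$ of two of the forms lies in $K_1^\theta\setminus k_1$. By Theorem \ref{thm-diff}.2, $[K_1^\theta:\mC(y)]\leq[K_1:k_1(y)]<\infty$. So $K_1^\theta=\mC(Y)$ for some curve $Y$, and there is a finite morphism $C_1\to Y_{k_1}$. Each given form is $a\,\dd y$ with $\theta a=0$. It is therefore the pull-back of a rational form on $Y$, which is regular because its pull-back is.
\end{proof}

\begin{corollary}\label{cor-W}
If $\dim W\geq2$, then $K^\theta=\mC(Y)$ for a curve $Y$ of genus $\dim W$.
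\end{corollary}
\begin{proof}
Choose an extension $k_1$ of $k$, with constants $\mC$, such that $W\otimes k_1$ has a basis killed by $\theta$ (Theorem \ref{thm-diff}.3). Lemma \ref{lem-cdf} gives a curve $Y$ with $g(Y)\geq\dim W$ and a non-constant morphism $C_{k_1}\to Y_{k_1}$. This morphism is defined over $k$ by Theorem \ref{thm-curves}.3, so $\mC(Y)=K^\theta$. The regular forms on $Y$ pull back to $W$, whence $g(Y)\leq\dim W$.
\end{proof}

\subsection{The filtration of the flat forms}

Let $P\in C$ and let $x$ be a uniformizer at $P$. The derivation $\theta$ extends continuously to $k((x))$. If $\theta x$ is regular at $P$, then $\theta$ preserves the functions and the forms which are regular at $P$. Otherwise we call $P$ a {\em pole} of $\theta$, and we write $e_P-1$ for the order of the pole of $\theta x$. Let $\Sigma$ be the set of poles. Then $e_P\geq2$ and $\sum_{P\in\Sigma}(e_P-1)P\leq D$.

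\begin{lemma}
For each $P\in\Sigma$ there is a series $\zeta_P\in k[[x]]$ of order $e_P$ with $\theta\zeta_P=1$.
\end{lemma}
\begin{proof}
Write $e=e_P$ and $\theta x=cx^{1-e}+\cdots$. For $n\geq1$ and $a\in k^*$, the leading term of $\theta(ax^n)$ is $nac\,x^{n-e}$. So the equation $\theta\zeta_P=1$ can be solved term by term, starting with $n=e$.
\end{proof}

The completion of $K$ at $P$ is thus $k((\zeta_P^{1/e_P}))$, and $\theta(a\zeta_P^\alpha)=(\partial_ta)\zeta_P^\alpha+\alpha a\zeta_P^{\alpha-1}$ for $a\in k$.

\begin{definition}
For $a=\sum a_\alpha\zeta_P^\alpha$, let $\nu_P(a)$ be the least non-integral $\alpha$ with $a_\alpha\neq0$, or $\infty$ if there is none. For a form $\omega=a\,\dd\zeta_P$, put $\nu_P(\omega)=\nu_P(a)$.
\end{definition}

Clearly $\nu_P(\theta a)=\nu_P(a)-1$ and $\theta(a\,\dd\zeta_P)=(\theta a)\,\dd\zeta_P$. The form $a\,\dd\zeta_P$ is regular at $P$ if and only if all the exponents of $a$ exceed $-1$. Since $\theta$ preserves $k[[\zeta_P]]$, for a regular form $\omega$ we have
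\begin{equation}\label{eq-regular}
\theta^i\omega\text{ is regular at }P\iff\nu_P(\omega)>i-1.
\end{equation}
In (\ref{eq-nabla}), the coefficient of $\dd\varphi$ has exponents greater than $-2$, so $\varphi$ has exponents greater than $-1$. Hence $\varphi$ has poles only on $\Sigma$, of order less than $e_P$, and in particular $\varphi\in H^0(C,\caO_C(D))$.

For $i\geq0$ define
$$U_i=\{\omega\in U\mid\nu_P(\omega)>i-1\text{ for all }P\in\Sigma\}.$$
By (\ref{eq-nabla}) and (\ref{eq-regular}) we have $U_0=U$, $U_1=\ker\lambda$, $\theta U_{i+1}\subseteq U_i$ and $\bigcap_iU_i=W$. The map $\lambda\circ\theta^i:U_i\to H^0(C,\caO_C(D))/k$ is $k$-linear, by the Leibniz rule, and has kernel $U_{i+1}$. Write its image as $R_i/k$, and put $r_i=\dim U_i/U_{i+1}=\dim R_i-1$. Then
$$R_0\supseteq R_1\supseteq\cdots\supseteq k,\qquad m\geq r_0\geq r_1\geq\cdots,\qquad\delta=\sum_{i\geq0}r_i.$$
In particular $\delta=0$ if $m=0$. Finally, set
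$$\Sigma_i=\{P\in\Sigma\mid\nu_P(\omega)<i+1\text{ for some }\omega\in U_i\},\qquad d_i=\sum_{P\in\Sigma_i}e_P\leq2d.$$

\subsection{Reduction to a curve of bounded genus}

Assume $\delta>0$, so that $R_0\neq k$. For any $\varphi\in R_0\setminus k$, the field $k(R_0,\theta\varphi)$ is finite over $k(\varphi)$ and contains $\theta(k(\varphi))$. By Theorem \ref{thm-diff}.1 it is stable under $\theta$. It therefore equals $\bar K=k(R_0,\theta R_0)$, whatever the choice of $\varphi$. Let $\bar C$ be the corresponding curve and $\bar g$ its genus. The definitions above apply to $(\bar C,\theta)$, and we mark the resulting objects with a bar.

\begin{lemma}\label{lem-reduction}
We have $\bar U/\bar W\cong U/W$ and $\bar R_0=R_0$. The polar divisor $\sum(\bar e_P-1)P$ of $\theta$ on $\bar C$ has degree at most $d$.
\end{lemma}
\begin{proof}
Pull-back gives $\bar U\subseteq U$, $\bar W=\bar U\cap W$ and $\bar R_0\subseteq R_0$. The normalized trace $\pi=[K:\bar K]^{-1}\Tr_{K/\bar K}$ commutes with $\theta$, preserves regular forms and fixes $\dd R_0$. Applying it to (\ref{eq-nabla}) gives
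$$\theta(\pi\omega)=\pi\nabla\omega+\dd\varphi,\qquad\theta(\omega-\pi\omega)=\nabla\omega-\pi\nabla\omega.$$
The first identity shows that $\pi U\subseteq\bar U$ and $R_0\subseteq\bar R_0$. The second shows that $(1-\pi)U\subseteq W$, so $U=\bar U+W$. Finally, $\theta(\caO_{\bar C})\subseteq\caO_C(D)$, so the pull-back of the polar divisor is at most $D$.
\end{proof}

{\em For the rest of this section we replace $C$ by $\bar C$}, and drop the bars except on $\bar g$. The functions in $R_0$ still have degree at most $m$. Let $\Gamma_i$ be the curve with function field $k(R_i)$, for $r_i>0$, and let $c_i$ be the degree on $\Gamma_i$ of a general element of $R_i$. Then $R_i$ maps $\Gamma_i$ birationally onto a non-degenerate curve of degree $c_i\geq r_i$ in $\mP^{r_i}$. Put $n=[K:k(R_0)]$, so that $nc_0\leq m$.

\begin{proposition}\label{prop-genus}
For every $i\geq0$ we have $r_i\,\bar g\leq2m\,d_i$.
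\end{proposition}
\begin{proof}
Assume $r_i>0$, and let $\varphi=\lambda(\theta^i\omega)$ be general in $R_i$, with $\omega\in U_i$. By (\ref{eq-nabla}), applied twice,
$$\theta^{i+1}\omega\in\dd\varphi+U,\qquad\theta^{i+2}\omega\in\dd\psi+U,\qquad\text{where }\psi\in\theta\varphi+R_0.$$
By (\ref{eq-regular}), $\varphi$ and $\psi$ have poles only on $\Sigma_i$. Their exponents exceed $-1$ and $-2$ respectively, so $\deg\varphi\leq d_i$ and $\deg\psi\leq2d_i$. Moreover $\psi\notin k$, because at a pole of $\varphi$ it has an exponent less than $-1$. Since $K=k(R_0,\psi)$, the Castelnuovo-Severi inequality (Theorem \ref{thm-curves}.1) gives
\begin{equation}\label{eq-cs}
\bar g\leq n\,g(\Gamma_0)+2(n-1)d_i.
\end{equation}
Let $l=[k(R_0):k(R_i)]$. A general element of $R_0$ generates this extension, and $g(\Gamma_i)\leq c_i^2/r_i$ by Theorem \ref{thm-curves}.2. Using the Castelnuovo-Severi inequality again, together with $lc_i\leq c_0$ and $c_i\geq r_i$, we get
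$$g(\Gamma_0)\leq\frac{lc_i^2}{r_i}+(l-1)c_0\leq c_0\left(\frac{c_i}{r_i}+l-1\right)\leq\frac{c_0\,lc_i}{r_i}.$$
Now $nlc_i=\deg\varphi\leq d_i$ and $c_0\geq r_i$. So (\ref{eq-cs}) gives $\bar g\leq(2n-1)c_0d_i/r_i\leq2md_i/r_i$.
\end{proof}

The next proof adapts Bol's classical bound for the rank of a planar web (see \cite{PP}), with the vanishing of a trace playing the role of an abelian relation.

\begin{proposition}\label{prop-quadratic}
We have $\delta\leq m(m+1)/2$.
\end{proposition}
\begin{proof}
The space $\Lambda=H^0(\Gamma_0,\omega_{\Gamma_0})\oplus\dd R_0$ has dimension $s=g(\Gamma_0)+r_0\leq\binom{c_0-1}2+c_0=\binom{c_0}2+1$. Fix $\varphi\in R_0\setminus k$, and choose a general point $Q\in\Gamma_0$ with the following properties.
\begin{itemize}
\item The forms in $\Lambda$ are regular at $Q$, and no non-zero one vanishes there to order $\geq s$.
\item The function $z=\varphi-\varphi(Q)$ is a uniformizer at $Q$, and $Q$ has $n$ distinct preimages $P_1,\dots,P_n$ in $C$, none of them in $\Sigma$.
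\item The values $p_l=(\theta z)(P_l)$ are distinct. This is possible because $\theta\varphi$ generates $K$ over $k(\Gamma_0)$.
\end{itemize}
Let $U^j\subseteq U$ consist of the forms vanishing to order $\geq j$ at every $P_l$, and let $\Tr$ be the trace from $C$ to $\Gamma_0$. Then $\Tr U^s=0$.

Let $\omega\in U^j$ with $j>s$, and write $\omega=(b_lz^j+\cdots)\dd z$ at $P_l$. Then $\theta\omega=(jp_lb_lz^{j-1}+\cdots)\dd z$. So $\Tr\theta\omega=\Tr\nabla\omega+n\,\dd\lambda(\omega)$ is an element of $\Lambda$ vanishing to order $\geq s$, and must be zero. Hence $\lambda(\omega)=0$ and $\theta\omega\in U^{j-1}$.

It follows that, for $\omega\in U^{s+i}$, the forms $\omega,\theta\omega,\dots,\theta^i\omega$ all have trace zero. Their leading terms give $\sum_lp_l^ab_l=0$ for $0\leq a\leq i$. By Vandermonde's determinant, $\dim U^{s+i}/U^{s+i+1}\leq\max(n-1-i,0)$. Therefore
$$\delta\leq\dim U\leq ns+\binom n2\leq n\binom{c_0}2+\binom{n+1}2\leq\binom{nc_0+1}2\leq\binom{m+1}2.\qedhere$$
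\end{proof}

\section{A multiplicity estimate}\label{sect-mult}

No derivation appears in this section. We consider a smooth projective curve $C$ over $k$ and a finite set $\Sigma\subset C$. For each $P\in\Sigma$ we are given an element $\zeta_P$ of order $e_P\geq2$ in the completed local ring, and we define $\nu_P$ as before. For two series $a,b$ regular at $P$,
\begin{equation}\label{eq-product}
\nu_P(ab)\geq\min\{\nu_P(a),\nu_P(b)\},\qquad\nu_P(ab)=\nu_P(a)\ \text{ if }b(P)\neq0\text{ and }\nu_P(b)>\nu_P(a).
\end{equation}

\begin{definition}
A line bundle $M$ on $C$ is {\em framed} if a generator of its completed stalk is chosen at each $P\in\Sigma$. Then $\nu_P$ is defined on its sections. A {\em framed system} is a non-zero subspace $A\subseteq H^0(C,M)$ with $M$ framed. We put $\deg A=\deg M$ and $\nu_P(A)=\min_{\alpha\in A}\nu_P(\alpha)$.
\end{definition}

\begin{proposition}\label{prop-mult}
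Let $G\geq1$, and let $L$ be a framed line bundle of degree at most $G$. Let $\sigma_1,\dots,\sigma_N\in H^0(C,L)$ satisfy $\nu_P(\sigma_a)>2a-2$ for all $P\in\Sigma$ and all $a$. Put
$$T_a=\{P\in\Sigma\mid\nu_P(\sigma_a)<2a\},\qquad\tau_a=\sum_{P\in T_a}e_P.$$
Suppose that there is a framed system $A_0$, of degree at most $G$ and dimension $b\leq G$, with $\nu_P(A_0)>2N$ for all $P\in\Sigma$. Then
$$\sum_{a=1}^N\frac{\tau_a}{2G+\tau_a}\leq8.39\,\log\frac Gb+15.8.$$
\end{proposition}

The proof multiplies an extremal system by the $\sigma_a$. The use of an extremal subobject is borrowed from Harder-Narasimhan theory and from Petridis's proof of Pl\"unnecke's inequality \cite{Pet}.

\begin{proof}
For a framed system $A$ and $0\leq i\leq N$, let $\epsilon_P^i(A)$ be the least integer $\epsilon\geq0$ with $\nu_P(A)+\epsilon>2i$. Define
$$w_i(A)=\deg A+\frac12\sum_{P\in\Sigma}e_P\,\epsilon_P^i(A),\qquad\Psi_i(A)=\dim A\cdot\exp\bigl(-w_i(A)/G\bigr).$$
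Since $\dim A\leq w_i(A)+1$, we have $\Psi_i(A)\leq G$. As $2w_i(A)$ is a non-negative integer, only finitely many values of $\Psi_i(A)$ exceed any given positive number. So the maximum $\Psi_i$ over all framed systems is attained, and
\begin{equation}\label{eq-range}
\Psi_0\leq G,\qquad\Psi_N\geq\Psi_N(A_0)\geq b/\ee.
\end{equation}
Put $\chi(x)=1-\exp(-x/2G)$. We claim that for $0\leq j<i\leq N$,
\begin{equation}\label{eq-step}
\Psi_j\geq\frac X\ee\,\Psi_i,\qquad\text{where }X=\sum_{j<a\leq i}\chi(\tau_a).
\end{equation}
We may assume $X>0$. Choose $A\subseteq H^0(C,M)$ with $\Psi_i(A)=\Psi_i$. In the next three steps $a$ ranges over $j<a\leq i$.

\smallskip\noindent{\em Step 1: Many sections of $A$ do not vanish on $T_a$.}
Let $T_a^*=\{P\in T_a\mid\nu_P(A)>2a\}$, $E_a=\sum_{P\in T_a^*}e_PP$ and $\tau_a^*=\deg E_a$. Let $Z_a\subseteq A$ consist of the sections vanishing at every point of $T_a^*$. At these points $\nu_P(A)>1$, so the elements of $Z_a$ are divisible by $\zeta_P$. That is, $Z_a\subseteq H^0(C,M(-E_a))$.

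Frame $M(-E_a)$ by multiplying the generator by $\zeta_P$ at each $P\in T_a^*$. The degree drops by $\tau_a^*$, and $\epsilon_P^i$ grows by at most one at these points and does not grow at the others. Hence $w_i(Z_a)\leq w_i(A)-\tau_a^*/2$ if $Z_a\neq0$. By maximality, $\dim Z_a\leq\exp(-\tau_a^*/2G)\dim A$. A complement $A_a$ of $Z_a$ in $A$ therefore has
$$\dim A_a\geq\chi(\tau_a^*)\dim A.$$

\smallskip\noindent{\em Step 2: The sum $\sum_a\sigma_aA_a$ is direct.}
Suppose that $\sum\sigma_a\alpha_a=0$, with $\alpha_a\in A_a$ not all zero, and take the least $a$ with $\alpha_a\neq0$. There is a point $P\in T_a^*$ with $\alpha_a(P)\neq0$. Since $\nu_P(A)>2a>\nu_P(\sigma_a)$, (\ref{eq-product}) gives $\nu_P(\sigma_a\alpha_a)<2a$. For $c>a$ we have $\nu_P(\sigma_c)>2a$, so $\nu_P(\sigma_c\alpha_c)>2a$. The sum cannot vanish, a contradiction.

Now let $A'=\sum_a\sigma_aA\subseteq H^0(C,L\otimes M)$, with the product framing, and put $y=\frac1{2G}\sum_a(\tau_a-\tau_a^*)$. The function $\chi$ is $\frac1{2G}$-Lipschitz, and some $\sigma_a$ is non-zero because $X>0$. Hence
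\begin{equation}\label{eq-dim}
\dim A'\geq\max\{1,X-y\}\dim A.
\end{equation}

\smallskip\noindent{\em Step 3: The weight of $A'$.}
We have $\epsilon_P^{a-1}(A)\leq\epsilon_P^a(A)$, and the inequality is strict if $P\in T_a\setminus T_a^*$. Summing over $a$ and $P$,
$$2Gy\leq\sum_Pe_P\bigl(\epsilon_P^i(A)-\epsilon_P^j(A)\bigr).$$
Since $\nu_P(\sigma_a)>2j$, (\ref{eq-product}) gives $\epsilon_P^j(A')\leq\epsilon_P^j(A)$. Thus $w_j(A')\leq w_i(A)+G-Gy$. Together with (\ref{eq-dim}), this yields
$$\Psi_j\geq\Psi_j(A')\geq\max\{1,X-y\}\,(1+y)\,\Psi_i/\ee\geq X\Psi_i/\ee,$$
which is (\ref{eq-step}).

\smallskip
To conclude, note that $\chi<1$. We can therefore cut $\{1,\dots,N\}$, starting from the top, into $v$ consecutive intervals on which the sum of the $\chi(\tau_a)$ lies in $[\ee^2,\ee^2+1)$, and a remainder on which it is less than $\ee^2$. The definition gives $\Psi_0\geq\Psi_i$ for all $i$. So (\ref{eq-range}) and (\ref{eq-step}) imply $\ee^{v-1}b\leq G$, and
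$$\sum_{a=1}^N\chi(\tau_a)\leq(\ee^2+1)\left(1+\log\frac Gb\right)+\ee^2.$$
The statement follows because $\chi(x)\geq x/(2G+x)$.
\end{proof}

\section{The structure theorem}\label{sect-main}

\subsection{Bounds for the defect}

We return to the setting of Section \ref{sect-der}. If $\delta>0$, then $\bar U\neq0$ and so $\bar g\geq1$. Put $G=2\bar g$. On $\bar C$, the line bundle $L=\omega_{\bar C}(-\sum(\bar e_P-1)P)$ has degree at most $G$ and is framed by the forms $\dd\zeta_P$. It satisfies $\bar U_1\subseteq H^0(\bar C,L)$.

\begin{lemma}\label{lem-combine}
Assume $\delta>0$ and let $N\geq0$. Suppose that $\bar C$ carries a framed system of dimension $b$ and degree at most $G$, with $\nu_P>2N$ at every pole of $\theta$. Then
$$\dim\bar U/\bar U_{2N+1}\leq m\left(152\log\frac Gb+286\right).$$
\end{lemma}
\begin{proof}
Since $\bar g\geq1$, we have $b\leq G$. Apply Proposition \ref{prop-mult} to general elements $\sigma_a\in\bar U_{2a-1}$, for which $\tau_a=\bar d_{2a-1}$. Proposition \ref{prop-genus} and the inequality $\bar r_i\leq m$ give $\bar r_i(2G+\bar d_i)\leq9m\bar d_i$. As the $\bar r_i$ are non-increasing,
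$$\dim\bar U/\bar U_{2N+1}\leq\bar r_0+2\sum_{a=1}^N\bar r_{2a-1}\leq m+18m\left(8.39\log\frac Gb+15.8\right).\qedhere$$
\end{proof}

\begin{theorem}\label{thm-defect}
The defect satisfies $\delta\leq\beta$.
\end{theorem}
\begin{proof}
We may assume $\delta>0$, so that $d\geq m\geq2$. The first bound in (\ref{eq-beta}) is Proposition \ref{prop-quadratic}.

For the second bound, apply Lemma \ref{lem-combine} to the system of constant functions, with $N$ large. By Proposition \ref{prop-genus}, $G\leq4m\bar d_0\leq8d^2$. Hence $\delta\leq m(304\log d+603)$, which is at most $400m\log d$ if $\log d\geq6.3$. If $\log d<6.3$, then $m\leq544$, and $m(m+1)/2\leq400m\log2$.

For the third bound, write $u=u_f$. We may assume $\delta\geq2$, and we distinguish two cases.

\smallskip\noindent{\em Case 1: $\delta>u/2$.}
If $\dim\bar U_1/\bar W<\delta/2$, then $\delta<2\bar r_0\leq2m$ and we are done. Otherwise, take the largest $N$ with $\dim\bar U_{2N+1}/\bar W\geq\delta/2$. The framed system $\bar U_{2N+1}$ has $\nu_P>2N$ and dimension at least $u/4$, while $G\leq2g$. By Lemma \ref{lem-combine},
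$$\frac\delta2<\dim\bar U/\bar U_{2N+3}\leq2m+m\left(152\log\frac{8g}u+286\right).$$
So $\delta\leq m(304\log(g/u)+1210)$.

\smallskip\noindent{\em Case 2: $\delta\leq u/2$.}
Then $\dim W\geq u/2\geq2$. By Corollary \ref{cor-W}, $K^\theta=\mC(Y)$ with $g(Y)\geq u/2$. The Riemann-Hurwitz formula gives
$$[K:k(Y)]\leq\frac{g-1}{g(Y)-1}\leq\frac{4g}u.$$
By Theorem \ref{thm-diff}.2, $\bar K$ and $K^\theta$ are linearly disjoint over $\bar K^\theta$. Hence $\bar K^\theta$ has finite index in $K^\theta$, and is the function field of a complex curve $\bar Y$. For the same reason $\bar K$ and $k(Y)$ are linearly disjoint over $k(\bar Y)$. So the morphism $\bar C\to\bar Y_k$ has degree $\bar n\leq4g/u$.

Choose an effective divisor $H$ on $\bar Y$ of degree $\lfloor G/\bar n\rfloor$, whose pull-back to $\bar C$ avoids the poles of $\theta$. The pull-back of $H^0(\bar Y,\caO(H))\otimes k$, framed by the function $1$, has degree at most $G$. It has $\nu_P=\infty$, being spanned by functions killed by $\theta$. By the Riemann-Roch and Riemann-Hurwitz formulas, its dimension $b\geq1$ satisfies
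$$b\geq\left\lfloor\frac G{\bar n}\right\rfloor-\frac{\bar g-1}{\bar n}>\frac{\bar g}{\bar n}-1.$$
Thus $G/b\leq4\bar n\leq16g/u$. Lemma \ref{lem-combine}, with $N$ large, gives $\delta\leq m(152\log(g/u)+708)$.
\end{proof}

\begin{theorem}\label{main-thm}
Let $f:S\to B$ be any fibration of genus $g\geq2$, supported on any effective divisor $D$, and let $\beta$ be as in (\ref{eq-beta}).
\begin{enumerate}
\item If $q_f\geq\beta+2$, there is a fibration $h:S\to B'$ with $q_f-\beta\leq g(B')\leq q_f$, such that $(f,h):S\to B\times B'$ is generically finite.
\item If $u_f\geq\beta+2$, such a fibration exists after a finite base change, with $u_f-\beta\leq g(B')\leq u_f$.
\end{enumerate}
\end{theorem}
\begin{proof}
The space $V=H^0(S,\Omega_S^1)/f^*H^0(B,\omega_B)$ has dimension $q_f$, and injects into $H^0(F,\omega_F)$ for every smooth fibre $F$. So $V\otimes k\subseteq H^0(C,\omega_C)$. If $\omega\in V$ is represented by $\eta$, then $\eta$ is closed, and Cartan's formula gives $\theta\omega=\dd\langle\eta,\theta\rangle$. Hence $V\otimes k\subseteq U$ and $\nabla V=0$.

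On $W$ we have $\nabla=\theta$, so $(V\otimes k)\cap W$ is stable under $\nabla$. Its reduced echelon basis with respect to a basis of $V$ must then have constant coefficients. Thus it equals $V_0\otimes k$ for a subspace $V_0\subseteq V$. We have $\theta V_0=0$, and $\dim V_0\geq q_f-\delta\geq q_f-\beta$ by Theorem \ref{thm-defect}.

If $q_f\geq\beta+2$, apply Lemma \ref{lem-cdf} with $k_1=\mC(B)$ and $K_1=\mC(S)$. It gives $\mC(S)^\theta=\mC(B')$ with $g(B')\geq q_f-\beta\geq2$. The rational map $h:S\dashrightarrow B'$ is a morphism because $g(B')>0$. Its fibres are connected because $\mC(S)^\theta$ is algebraically closed in $\mC(S)$. It is not constant on the general fibre of $f$, so $(f,h)$ is generically finite, and $q(S)\geq g(B)+g(B')$. This proves part 1.

If $u_f\geq\beta+2$, Corollary \ref{cor-W} gives $K^\theta=\mC(B')$ with $g(B')=u_f-\delta$. The morphism $C\to B'_k$ is defined over a finite extension of $\mC(B)$. After the corresponding base change we conclude as before.
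\end{proof}

\begin{corollary}\label{cor-xiao}
If $f$ is not isotrivial, then $q_f\leq u_f\leq\frac{g+1}2+1900\,m$.
\end{corollary}
\begin{proof}
Assume $u_f>\frac{g+1}2$. Then $u_f\geq2$ and $\beta\leq400m(4+\log2)\leq1880m$. If $u_f<\beta+2$, then $m>0$ and we are done. Otherwise the general fibre covers a fixed curve $B'$ with $g(B')\geq u_f-\beta$. The degree is at least two because $f$ is not isotrivial, so $g(B')\leq\frac{g+1}2$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex-q}\rm
Let $g_1\geq g_2\geq2$. For $i=1,2$, let $Y_i$ be the curve $y_i^2=p_i(x_i)$, with $p_i$ squarefree of degree $2g_i+1$. Resolving the pencil $t=x_1-x_2$ on $Y_1\times Y_2$ gives a fibration $f:S\to\mP^1$ with $q_f=g_1+g_2$. The curve $C$ is the double cover $y_2^2=p_2(x_1-t)$ of $Y_1$. It is ramified at the $4g_2+2$ points where $y_2=0$, so $g=2q_f$.

Let $\theta$ be the extension of $\partial_t$ which kills $\mC(Y_1)$. Its polar divisor $D$ is the ramification divisor, which is also the polar divisor of $1/y_2$. So $f$ is supported on $D$, with $m=d=4g_2+2$. A map from $Y_1\times Y_2$ onto a curve of genus at least two factors through one of the projections. Hence every fibration $S\to B'$ has
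$$g(B')\leq g_1=q_f-\frac{m-2}4,$$
however large $q_f$ is compared with $m$.
\end{example}

The second example is a hypergeometric family, of the kind studied in \cite{DM,CD}.

\begin{example}\label{ex-u}\rm
Let $p$ be monic and squarefree of degree $m\geq4$, and consider the fibration over the $t$-line with generic fibre
$$C:\quad w^m=p(x),\qquad y^2=w(x-t).$$
This is a double cover of the fixed plane curve $Y_0:w^m=p(x)$, which has genus at least three. Define $\theta$ by $\theta x=\theta w=0$. Its polar divisor $D$ consists of the $m$ ramification points over $x=t$. The function $\varphi=y/(x-t)$ has polar divisor $D$, and simple zeros at the other ramification points. Splitting functions into invariant and anti-invariant parts gives $H^0(C,\caO_C(D))=\langle1,\varphi\rangle$. So $|D|$ is a base point free pencil of degree $m$.

The forms $\omega_i=(x-t)^i\varphi\,\dd x/p(x)$ are regular for $0\leq i\leq m-2$. They satisfy
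$$\theta\omega_i=\left(\tfrac12-i\right)\omega_{i-1},\qquad\dd\varphi=\left(\frac{p'(x)}{2m}-\frac{p(x)}{2(x-t)}\right)\omega_0\in-\frac{p(t)}2\,\omega_{-1}+\langle\omega_0,\dots,\omega_{m-2}\rangle,$$
because the terms in $x^{m-1}$ cancel. Hence $\langle\omega_0,\dots,\omega_{m-2}\rangle\subseteq U$. This space meets $W$ trivially, since $\nu_P(\omega_i)=i-\frac12$ at the points of $D$. Thus $\delta\geq m-1$, while $\dim W\geq g(Y_0)\geq3$.

Let $Y$ be any complex curve dominated by $C$. If $\theta$ does not kill $\mC(Y)$, then contraction with $\theta$ embeds $H^0(Y,\omega_Y)\otimes k$ in $H^0(C,\caO_C(D))$, so $g(Y)\leq2$. If it does, then $g(Y)\leq\dim W$. In both cases $g(Y)\leq u_f-(m-1)$. In particular, no function of $h^0(F,\caO_F(D))$ alone can replace $\beta$ in Theorem \ref{main-thm}.2.
\end{example}

These examples suggest the following optimal form of Theorem \ref{thm-defect}, which we leave open.

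\begin{question}\label{question}
Is $\delta\leq m$ always true? Is $\delta$ at least bounded by an absolute multiple of $m$?
\end{question}

\section{Appendix: Differential fields and genus bounds}

All fields have characteristic zero. The following facts can be found in \cite{Kol} and \cite[Chapter 1]{vdPS}.

\begin{theorem}\label{thm-diff}
Let $(K,\theta)$ be a differential field.
\begin{enumerate}
\item If $E\subseteq E_1\subseteq K$ are subfields, with $E_1/E$ algebraic and $\theta E\subseteq E_1$, then $\theta E_1\subseteq E_1$. If $K$ is finite over a $\theta$-stable subfield, the trace commutes with $\theta$. The field $K^\theta$ is algebraically closed in $K$.
\item A $\theta$-stable subfield $E\subseteq K$ is linearly disjoint from $K^\theta$ over $E^\theta$.
\item (Picard-Vessiot) If $K^\theta=\mC$, every finite-dimensional differential module over $K$ has a horizontal basis over some differential extension of $K$ with constants $\mC$.
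\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-curves}
Let $k$ be algebraically closed.
\begin{enumerate}
\item (Castelnuovo-Severi, \cite[Theorem 3.11.3]{Sti}) Suppose that a function field of one variable over $k$, of genus $g$, is the compositum of two subfields of genera $g_1,g_2$ and indices $n_1,n_2$. Then $g\leq n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.
\item (Castelnuovo, \cite[Chapter III, \S2]{ACGH}) An irreducible non-degenerate curve of degree $c$ in $\mP^r$, $r\geq2$, has geometric genus at most $\sum_{j\geq1}\max\{c-1-j(r-1),0\}$. In particular its genus is at most $c^2/r$ and at most $\binom{c-1}2$; these two bounds are trivial for $r=1$.
\item (de Franchis) Let $C$ and $Y$ be smooth projective curves over $k$, with $g(Y)\geq2$. The scheme of non-constant morphisms $C\to Y$ is finite. Hence every such morphism defined over an extension of $k$ is defined over $k$.
\end{enumerate}
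\end{theorem}

\end{document}
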